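\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate]{label=(\alph*),leftmargin=*}

\title[Beta-flats and alpha-points]{The sharp bound on beta-flats, and alpha-points of $q$-analogs of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kurz proved that every hyperplane of a binary $q$-analog of the Fano plane has at least $41$ points which are not focal points of $\beta$-flats in it. We raise this number to $48$. Like his bound, ours holds for all abstract hyperplane sections, and for these it is best possible. We then show that a binary $q$-analog of the Fano plane has at most $15$ $\alpha$-points, improving the previous bound of $22$, and at most $11$ if they span the whole space. For an arbitrary prime power $q$ there are at most $8q^4$ $\alpha$-points, a proportion $O(q^{-2})$ of all points.

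\medskip\noindent\textbf{Keywords:} $q$-analog of the Fano plane, $\alpha$-point, $\beta$-flat, Desarguesian spread, Petersen graph.

\noindent\textbf{MSC classification (2020):} Primary 51E20, secondary 51E23, 05B25.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$q$-analog of the Fano plane} is a family $\D$ of $3$-subspaces of $V=\F_q^7$, called \emph{blocks}, which covers each $2$-subspace exactly once. As far as we know, there is no $q$ for which such a design has been constructed or ruled out. For $q=2$ it has at most one nontrivial automorphism \cite{KKW18}. One may also ask how regular it can be locally.

The blocks through a point $P$ induce a line spread of $V/P$, and $P$ is an \emph{$\alpha$-point} if that spread is Desarguesian. Let $\A$ be the set of $\alpha$-points. By a theorem of Thomas \cite{Tho96}, some point lies outside $\A$. Heden and Sissokho \cite{HS16} found such a point in every hyperplane for $q=2$, and Kiermaier \cite{Kie22} did so for $q$ prime or even. His tool was the \emph{$\beta$-flat}, a $5$-subspace whose blocks have a common point, called its \emph{focal point}.

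For $q=2$, Kurz \cite{Kur26} considered the set $\X_H$ of those points of a hyperplane $H$ that are not the focal point of a $\beta$-flat in $H$. He proved $|\X_H|\ge41$ and deduced $|\A|\le42$. His argument applies to abstract hyperplane sections (Definition~\ref{def:section}). He found one with $|\X_H|=48$ and asked for the true minimum. The bound on $|\A|$ was lowered to $39$ in an online report of Codex and Zakharov, as recorded in \cite{A22}, and then to $22$ in \cite{A22}. For every prime power $q$, lower bounds on the number of non-$\alpha$-points, in each hyperplane and in total, are given in \cite[Thm.~7.8]{PSP}.

\smallskip\noindent\textbf{General $q$.} We prove $|\A|\le8q^4$ (Theorem~\ref{thm:general}), whereas $V$ has more than $q^6$ points. We are not aware of an earlier proof that the proportion of $\alpha$-points tends to $0$.

\smallskip\noindent\textbf{The binary case.}
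\begin{enumerate}[label=(\roman*)]
\item Every hyperplane section satisfies $|\X_H|\ge48$, that is, it has at most $15$ $\beta$-flats (Theorem~\ref{thm:48}). This is sharp, and it settles both Problems~8.1 and~8.2 of \cite{Kur26}. We keep Kurz's case distinction and the alternating forms he derives from the $\beta$-flats. If the focal points span $H$, we count blocks by their position relative to one totally isotropic plane. If they do not, we encode the blocks by Boolean functions attached to the vertices of the Petersen graph.
\item There are at most $15$ $\alpha$-points, and at most $11$ if they span $V$ (Theorem~\ref{thm:15}). The additional ingredient is that any four points of a spanning set $\A$ are linearly independent.
\end{enumerate}

Section~\ref{sec:general} deals with arbitrary $q$. Section~\ref{sec:prelim} collects preliminaries for $q=2$, Sections~\ref{sec:polar} and~\ref{sec:flat} prove (i), and Section~\ref{sec:alpha} proves (ii). Open problems follow in Section~\ref{sec:open}, and Appendix~\ref{app} constructs an extremal section. None of our arguments uses a computer.

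\section{Results for general $q$}\label{sec:general}

Points, lines, planes and solids are subspaces of dimension $1,2,3,4$, and $[n]=(q^n-1)/(q-1)$. Let $\D$ be a $q$-analog of the Fano plane.

\begin{lemma}[{\cite[Sect.~2.2 and~3]{Kie22}}]\label{lem:K}
A $\beta$-flat has only one focal point. Two blocks through an $\alpha$-point $P$ span a $\beta$-flat with focal point $P$. Each point of a hyperplane $H$ lies on $q^2+1$ blocks contained in $H$. In particular, each $\alpha$-point of $H$ is the focal point of a $\beta$-flat in $H$.
\end{lemma}

\subsection{Operators}
If $P=\gen p$ is an $\alpha$-point, then $V/P$ is an $\F_{q^2}$-space whose $1$-dimensional subspaces are the images of the blocks through $P$. An \emph{operator} for $P$ is an endomorphism $J_P$ of $V$ which leaves $P$ invariant and acts on $V/P$ as an element of $\F_{q^2}\setminus\F_q$. (The model is the cross product with $p$ on $\mathbb R^7$.) It remains an operator if we multiply it by a nonzero scalar, add a scalar, or add a linear map $V\to P$. For $x\notin P$, the block through $p$ and $x$ is $\gen{p,x,J_Px}$, and it is $J_P$-invariant. So if $X=\gen x$ is another $\alpha$-point, then
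\begin{equation}\label{eq:compat}
J_Xp\in\F_q^*\,J_Px+\gen{p,x}.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $B$ be the block through two $\alpha$-points $P\ne Q$. On $V/B$ the following hold.
\begin{enumerate}
\item For $x\ne0$ the vectors $x,J_Px,J_Qx$ are independent.
\item For $a,b\in\F_q^*$, the map $D=aJ_P+bJ_Q$ has no eigenvector, its minimal polynomial has degree $4$, and it leaves at most two lines invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise the lines $\gen{x,J_Px}$ and $\gen{x,J_Qx}$ coincide, and their preimage is a $\beta$-flat with focal points $P$ and $Q$.

(b) By (a) there is no eigenvector, so the degree is $2$ or $4$. Suppose it is $2$. Then $J_QJ_P$ lies in $E=\gen{1,J_P,J_Q,J_PJ_Q}$, so $E$ is an algebra. For $x\ne0$ the space $Ex$ is $J_P$-invariant, hence of even dimension, and so equals $V/B$ by (a). Thus $E$ is a division algebra, and a field by Wedderburn's theorem. Then $\F_q[J_P]=\F_q[J_Q]$, contradicting (a). So the degree is $4$, and the invariant lines correspond to the monic quadratic divisors of the minimal polynomial.
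\end{proof}

\subsection{The number of $\alpha$-points}

\begin{proposition}\label{prop:secant}
If $q\ge3$ and three $\alpha$-points are collinear, then $|\A|\le8q^4$.
\end{proposition}
\begin{proof}
Let the points be $\gen{p_i}$ with $p_1+p_2+p_3=0$, let $\ell$ be their line and $B=\ell+\gen u$ its block. Fix a nonzero alternating form $\omega$ on $\ell$, and scale the operators so that $J_iy\equiv\omega(p_i,y)u\pmod\ell$ for $y\in\ell$. Then $\sum c_iJ_i$ leaves $\ell$ invariant only if $c_1=c_2=c_3$. Let $K$ be the map induced by $J_1+J_2+J_3$ on $V/B$.

Let $\gen r\not\le B$ be an $\alpha$-point. Applying its operator to $p_1+p_2+p_3$ and using \eqref{eq:compat}, we find $c_i\ne0$ and $\lambda$ with
\begin{equation}\label{eq:rel}
\textstyle\big(\sum_ic_iJ_i-\lambda\big)r\in\ell .
\end{equation}
By Lemma~\ref{lem:pair}(a), the coset $x=r+B$ determines $(c_1,c_2,c_3,\lambda)$ up to a factor. If $x$ is not an eigenvector of $K$, the $c_i$ are not all equal, and \eqref{eq:rel} holds for at most $q^2$ of the $q^3$ vectors in this coset.

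View $V/B$ as $\F_{q^2}^2$ by means of $J_1$. For $j=2,3$, write $g_j(x)=\det_{\F_{q^2}}(x,J_jx)$ as a pair $(a_j,b_j)$ of quadratic forms over $\F_q$. By \eqref{eq:rel}, the quartic form $\Delta=a_2b_3-a_3b_2$ vanishes on the images of all $\alpha$-points. We claim that $\Delta$ is not the zero polynomial. The forms $a_2,b_2$ have no common nontrivial zero, so they are coprime by Chevalley's theorem. Hence $\Delta=0$ would give $g_3=\mu g_2$ with $\mu\in\F_q$. Then $J_3-\mu J_2$ maps every $x$ into $\F_{q^2}x$ and is therefore an $\F_{q^2}$-scalar. So $J_3\in\gen{1,J_1,J_2}$, contradicting Lemma~\ref{lem:pair}. In particular $K$ is not scalar.

A nonzero polynomial of degree at most $d$ has at most $dq^2$ zeros in $\F_q^3$, so $\Delta$ vanishes at no more than $4q^2+[3]$ points of $V/B$. If $K$ has no eigenspace of dimension $3$, its eigenspaces contain at most $2q+2$ points, and
\[
|\A|\le[3]+q^2(4q^2+[3])+(2q+2)(q^3-q^2)=7q^4+q^3+q+1\le8q^4 .
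\]
We may therefore assume that every collinear triple of $\alpha$-points yields an eigenspace of dimension $3$. Its preimage is a hyperplane $H\ge B$. On the eigenspace $g_2+g_3=0$, so its equation divides $\Delta$, leaving a cubic factor. Hence at most $N=3q^4+q^3-q^2$ $\alpha$-points lie outside $H$.

If the block of some collinear triple is not contained in $H$, that triple gives a second hyperplane, and $|\A|\le2N+[5]\le8q^4$. Otherwise consider the lines of $H$ through $p_1$. Those lying in blocks of $H$ cover $[5]$ points, and each of the other $q^4$ contains at most one further $\alpha$-point. Then $|\A|\le N+[5]+q^4\le8q^4$.
\end{proof}

\begin{theorem}\label{thm:general}
For every prime power $q$, a $q$-analog of the Fano plane has at most $8q^4$ $\alpha$-points.
\end{theorem}
\begin{proof}
This is trivial for $q=2$. So assume that $q\ge3$ and that no three $\alpha$-points are collinear. Then a $d$-subspace contains at most $[d-1]+1$ of them.

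Fix an $\alpha$-point $P=\gen p$. To every vector $x$ spanning an $\alpha$-point assign an operator $J_x$, with $J_{\lambda x}=\lambda J_x$. Say that $\gen x$ and $\gen y$ \emph{agree} if $J_xy+J_yx\in\gen{x,y}$. By \eqref{eq:compat} we can scale so that all $\alpha$-points agree with $P$. A \emph{quadrangle} consists of four $\alpha$-points $P,X,Y,Z$ in a plane $W$ which is not a block. We represent it by vectors with $p+x+y+z=0$.

The points of a quadrangle agree pairwise. Indeed, $u=J_px$, $v=J_py$ and $w=J_xy$ are independent modulo $W$, because $W+\gen{u,v}$ is a $\beta$-flat with focal point $P$ and the block through $X,Y$ avoids $P$. Write $J_yx\equiv-\gamma w$ modulo $\gen{x,y}$. Modulo $W$ we have $J_zp\equiv u+v$, $J_xz\equiv u-w$ and $J_yz\equiv v+\gamma w$. These three vectors are dependent, by \eqref{eq:compat} and $J_z(p+x+y)\equiv0$. Hence $\gamma=1$.

Put $K=J_p+J_x+J_y+J_z$. If an $\alpha$-point $\gen r$ agrees with $X,Y,Z$, then $Kr\in W+\gen r$. In particular $K$ acts on $V/W$.

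For a given $\alpha$-point $X\ne P$, at most $[5]+q-1$ further $\alpha$-points lie in no quadrangle with $P$ and $X$: at most $q$ in their block, and at most one in each other plane through them. Suppose that $K$ is not scalar on $V/W$ for some quadrangle. Its eigenvectors then lie in two proper subspaces, so
\[
|\A|\le3([5]+q-1)+2([5]+1)\le8q^4 .
\]

Otherwise fix $X$, and let $B$ be the block through $P,X$. For a quadrangle $P,X,Y,Z$ let $B'$ be the block through $Y,Z$. Then $(J_p+J_x)B'\le B'+W\le B+B'$, so the line $(B+B')/B$ is invariant under $J_p+J_x$. Up to a factor, only $q-1$ maps $J_p+J_x$ occur. By Lemma~\ref{lem:pair}(b), $Y$ lies in one of at most $2(q-1)$ fixed $5$-subspaces. Thus $|\A|\le2+([5]+q-1)+2(q-1)([4]+1)\le8q^4$.
\end{proof}

\section{The binary case: hyperplane sections and spreads}\label{sec:prelim}

For the rest of the paper $q=2$, and points are identified with nonzero vectors. Two subspaces \emph{miss} each other if they share no point.

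\begin{definition}[\cite{Kur26}]\label{def:section}
A \emph{hyperplane section} is a set of planes (\emph{blocks}) of $H\cong\F_2^6$ covering every point exactly five times and every line at most once. Its $\beta$-flats and focal points are defined as for designs. The set of focal points is $\A'$, and $\X_H$ is its complement among the $63$ points of $H$.
\end{definition}

The blocks of $\D$ inside a hyperplane form a hyperplane section. A subspace on which a given alternating form vanishes is \emph{totally isotropic} (TI). We use the following results of Kurz.

\begin{lemma}[{\cite[Lemmas~3.2, 4.2]{Kur26}}]\label{lem:basic}
A hyperplane section has $45$ blocks, and each $5$-subspace contains five of them. A focal point $Q$ belongs to a unique $\beta$-flat $G(Q)$, and the blocks through $Q$ induce a line spread of $G(Q)/Q$. Any other $5$-subspace through $Q$ contains exactly one block through $Q$.
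\end{lemma}

\begin{lemma}[{\cite[Lemmas~5.3, 5.5, 5.6, 6.1]{Kur26}}]\label{lem:forms}
Suppose that $|\A'|\ge16$.
\begin{enumerate}
\item If $\A'$ spans $H$, then $H$ has a nondegenerate alternating form with $G(Q)=Q^\perp$ for $Q\in\A'$. The number $\nu(Q)$ of non-TI blocks through $Q\in\A'$ is $0$, $2$ or $4$, and $\A_0'=\{Q\in\A':\nu(Q)=0\}$ spans a TI subspace.
\item Otherwise $\A'$ spans a $5$-subspace $F$, which has an alternating form with $G(Q)\cap F=Q^\perp$ for $Q\in\A'$. Its radical is a point $r$. Either $F$ is a $\beta$-flat with focal point $r$, or $F$ is not a $\beta$-flat and $r\notin\A'$.
\end{enumerate}
\end{lemma}

A quadratic form is \emph{compatible} with an alternating form $\gen{\cdot,\cdot}$ if the latter is its polar form. It is then linear on TI subspaces. Recall that three disjoint lines of $\PG(3,2)$ have exactly three transversals, and that the six points they leave uncovered form two lines. Every plane of $\PG(3,2)$ contains exactly one line of a given spread.

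\begin{lemma}\label{lem:spread}
Let $S$ be a line spread of $\F_2^4$, equipped with a nondegenerate alternating form.
\begin{enumerate}
\item If at least three but not all lines of $S$ are TI, then $S$ consists of two non-TI lines $h,h^\perp$ and a regulus of the quadric of a compatible hyperbolic form. Every TI line outside $S$ is a transversal of the regulus or a tangent, i.e.\ it contains just one point of the quadric.
\item If all lines of $S$ are TI, then every compatible hyperbolic form vanishes on exactly two of them.
\end{enumerate}
\end{lemma}
\begin{proof}
A TI line has one or three singular points, and a hyperbolic quadric has nine points. This gives (b). For (a), let $h\in S$ be non-TI and $x\in h^\perp$. The only line of $S$ in $x^\perp$ is $h$, so the line of $S$ through $x$ is non-TI and different from $h$. Hence $h^\perp\in S$. The compatible form which equals $1$ on the points of $h$ and $h^\perp$ vanishes on the other nine points.
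\end{proof}

\section{Focal points spanning the hyperplane}\label{sec:polar}

In this section we assume that $|\A'|\ge16$ and that $\A'$ spans $H$, and we derive a contradiction. A focal point lies in the radical of each block through it. Hence \emph{a non-TI block contains at most one focal point}.

Let $\pi$ be a TI plane, $Q\in\A'\setminus\pi$ and $\ell(Q)=Q^\perp\cap\pi$. Then $\ell(Q)$ maps to a TI line of $Q^\perp/Q$. We call $Q$ \emph{attached} to $\pi$ if $Q+\ell(Q)$ is a block. In that case the other four blocks through $Q$ miss $\pi$. Otherwise three blocks through $Q$ meet $\pi$, one in each point of $\ell(Q)$, and two miss $\pi$. We then call $Q$ \emph{transversal} if those three are TI, and \emph{tangent} if not. No point is attached to a block, so a TI block avoiding $Q$ misses exactly two blocks through $Q$.

\begin{lemma}\label{lem:local}
Consider the points $Q\in\A'\setminus\pi$ with $\nu(Q)>0$.
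\begin{enumerate}
\item If $Q$ is transversal, its two blocks missing $\pi$ are non-TI.
\item If $Q$ is tangent, at least two of its blocks meeting $\pi$ are non-TI. If moreover $\nu(Q)=2$, its two blocks missing $\pi$ are TI.
\item At most four transversal points have the same line $\ell(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from $\nu(Q)\in\{2,4\}$ and Lemma~\ref{lem:spread}(a).

(c) Among five points of $\ell^\perp\setminus\pi$ there are two with $\gen{Q,Q'}=1$. Suppose that both are transversal. Their TI blocks cut out two reguli on the nondegenerate solid $S=Q^\perp\cap Q'^\perp$, and $\ell$ is a transversal of both. The two compatible quadratic forms differ by a linear form vanishing on $\ell$, so they coincide on $S\cap y^\perp$ for some point $y\in\ell$. The singular points of this plane form $\ell$ and one more line, which thus belongs to both reguli. It lies in a block through $Q$ and in a different block through $Q'$, a contradiction.
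\end{proof}

\begin{proposition}\label{prop:block}
$\A_0'$ spans a plane which is not a block.
\end{proposition}
\begin{proof}
Otherwise there is a TI block $B\supseteq\A_0'$ with $k=|B\cap\A'|\ge1$. Take $\pi=B$, and let $o$ and $t$ be the numbers of transversal and tangent points, so that $o+t\ge16-k$.

Exactly $45-1-28=16$ blocks miss $B$. Of these, $2o$ are non-TI blocks through transversal points, and each tangent point is the intersection of two of the others. So $t\le\binom{16-2o}2$. This gives $o\le6$, and $o\le5$ if $k\le3$.

Exactly $4(7-k)$ blocks meet $B$ in a single, non-focal point. Call the TI ones \emph{spare}, and let $w$ be their number. Lemma~\ref{lem:local}(b) gives $w+2t\le4(7-k)$, whence
\[
0\le w\le2(o-k-2).
\]
In particular $k\le4$. A transversal point $Q$ lies on a spare block through each non-focal point of $\ell(Q)$.

If $k\ge3$, then $w=0$ and $o\ge5$. At most one line of $B$ consists of focal points, so this contradicts Lemma~\ref{lem:local}(c).

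If $k=2$, then $w\le2$ and $o\ge4$. Let $\ell$ be the line through the two focal points and $x$ its third point. A spare block does not lie in the solid $\ell^\perp\ge B$. So each spare block through $x$ contains at most two transversal points with line $\ell$. A transversal point with another line is the intersection of two spare blocks through different points of $B$. Hence $o\le\max(4,2+1)=4$. But then $w=0$, and so $o=0$.

If $k=1$, then $w\le4$ and $o\ge3$. Each transversal point lies on two or three spare blocks. If one lies on three, then $o\le1+3$. If none does, the transversal points are the edges of a graph on the spare blocks. This graph is bipartite, since an edge joins blocks through the two non-focal points of a line containing the focal point. So again $o\le4$. But then $w\le2$, and so $o\le1$.
\end{proof}

From now on $\pi$ is the plane $W=\gen{\A_0'}$, unless stated otherwise. Let $R_1,R_2,R_3\in\A_0'$ span $W$, let $\ell_0$ be the line of $W$ avoiding them, and put $c=|W\cap\A'|$. Each line $\ell\ne\ell_0$ of $W$ lies in a TI block $B_\ell$. If $\ell_0$ lies in a TI block, we denote that block by $B_{\ell_0}$.

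Let $b\in\{6,7\}$ be the number of blocks meeting $W$ in a line. Then $35-3b$ blocks meet $W$ in exactly one point, and we call them \emph{point blocks}. The remaining $10+2b$ blocks miss $W$. If $b=6$, then $\ell_0$ contains no focal point, so $c\le4$.

\begin{lemma}\label{lem:kappa}
There is a compatible quadratic form $\kappa$ on $H$, vanishing on $W$, with the following properties.
\begin{enumerate}
\item $\kappa=1$ on $B_\ell\setminus\ell$ for all $\ell\ne\ell_0$.
\item Every TI point block is totally singular. If $\ell_0$ lies in a totally singular block, there is no transversal point.
\item For a TI block $C$ missing $W$, define $\delta(C)\in W$ by $\kappa=\gen{\delta(C),\cdot}$ on $C$. If $B_\ell$ is not totally singular, then $C$ misses $B_\ell$ iff $\delta(C)\in\ell$. Moreover $\delta(C)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ be compatible and zero on $W$. For a line $\ell\le W$, the solid $\ell^\perp$ is the union of $W$ and two more TI planes. One of them is totally singular, and on the other $\kappa=1$ outside $\ell$.

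(a) Adding $\gen{R_i,\cdot}$ to $\kappa$ changes its value on $B_\ell\setminus\ell$ iff $R_i\notin\ell$. So we can achieve (a) for the three lines $\gen{R_i,R_j}$. By Lemma~\ref{lem:spread}(b), exactly two blocks through $R_i$ are totally singular. Their images in $R_i^\perp/R_i$ lie in one regulus, so both or neither meet the line $W/R_i$. At most one of the three blocks $B_\ell$ through $R_i$ is totally singular, hence none is.

(b) Let $C$ be a TI block with $C\cap W=y$, and let $y\in\ell\ne\ell_0$. Then $C\cap\ell^\perp$ contains a line through $y$. This line lies in neither $W$ nor $B_\ell$, so it is totally singular. Two choices of $\ell$ give two different lines, so $\kappa=0$ on $C$. If $y\in\ell_0$, then $C$ shares a line with the totally singular plane other than $W$ through $\ell_0$, so that plane is not a block. Every transversal point lies on such a block $C$.

(c) The intersection $C\cap\ell^\perp$ is a point $x$ with $x^\perp\cap W=\ell$. It lies outside $B_\ell$ iff $\kappa(x)=0$, i.e.\ iff $\delta(C)\in\ell$. If $\delta(C)=0$, then $C$ would miss three blocks through $R_1$.
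\end{proof}

Let $n,o,t$ be the numbers of attached, transversal and tangent points, and put $p=n+o$. For each attached or transversal point we \emph{reserve} two non-TI blocks through it which miss $W$. An attached point lies on two further blocks missing $W$, and we regard it as an edge joining them. This gives a simple graph $\Gamma$ with $n$ edges and no isolated vertices. Let $v$ be its number of vertices. Then
\begin{equation}\label{eq:miss}
2p+v\le10+2b.
\end{equation}
An edge with $\nu=4$ is a whole component, and an edge with $\nu=2$ joins two TI blocks.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item $p\ge9$, and hence $v\le6$.
\item $\delta$ is constant on each component of $\Gamma$ with at least two edges.
\item If $\Gamma$ is connected and $n\ge2$, then every line $\ell\ne\ell_0$ of $W$ through $\delta$ equals $\ell(Q)$ for some transversal point $Q$.
\end{enumerate}
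\end{lemma}
\begin{proof}
(a) Since $p+t\ge16-c$, it suffices to show $t\le7-c$. Each tangent point lies on two non-TI point blocks through non-focal points of $W$. If $b=7$, each point of $W$ is on just two point blocks, and the claim follows.

Let $b=6$. Write $t=t_0+t_1$, where $t_0$ counts the tangent points with line $\ell_0$. Each of the other $t_1$ needs a non-TI point block through $R_1+R_2+R_3$ and one through a point of $\ell_0$. So $t_1\le2$, and $t_1=0$ if $c=4$. Nine point blocks meet $\ell_0$, and each contains at most two points of $\ell_0^\perp\setminus W$. Hence $\frac52t_0+t_1\le9$, which gives the claim.

(b) Let $Q$ be an edge with TI ends $C,C'$, and suppose that $C$ misses $B_\ell$, where $\ell\ne\ell_0$. By Lemma~\ref{lem:local} for the plane $B_\ell$, the two blocks through $Q$ missing $B_\ell$ are TI. As $B_{\ell(Q)}$ meets $B_\ell$, they are $C$ and $C'$. So $\delta(C)$ and $\delta(C')$ lie on the same lines $\ell\ne\ell_0$ and are equal.

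(c) Suppose that $\ell$ is a counterexample. By the proof of (b), the reserved blocks of all attached points meet $B_\ell$. Let $Q$ be transversal, and let $y$ be one of the two points of $\ell(Q)\setminus\ell$. The block through $Q$ and $y$ lies in $y^\perp$, and $y^\perp\cap B_\ell=\ell$, so this block misses $B_\ell$. Hence the reserved blocks of $Q$ meet $B_\ell$ too. Thus $2p\ge18$ reserved blocks meet $B_\ell\setminus\ell$. But these four points lie on only $16$ blocks besides $B_\ell$.
\end{proof}

\begin{theorem}\label{thm:polar}
If the focal points of a hyperplane section span $H$, there are at most $15$ of them.
\end{theorem}
\begin{proof}
We continue to assume $|\A'|\ge16$. If $\ell_0$ lies in a totally singular block, then $o=0$. So $\Gamma$ has at least nine edges on at most six vertices and is connected, contradicting Lemma~\ref{lem:gamma}(c). Hence no $B_\ell$ is totally singular, and $\kappa=1$ on all attached points.

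\emph{No point $\delta=\delta(C)$ is focal.} Otherwise all three lines of $W$ through $\delta$ lie in blocks. Two of these blocks are TI, hence so is the third (Lemma~\ref{lem:spread}(a)). By Lemma~\ref{lem:kappa}(c), $C$ misses all three, which is impossible.

\emph{$\Gamma$ has no triangle.} The edges $Q_1,Q_2,Q_3$ of a triangle would span a TI plane $E$ meeting each of its vertices $C$ in a line. The hyperbolic form $\kappa+\gen{\delta,\cdot}$ vanishes on $W$, $C$ and $E$. Two planes of this quadric belong to the same family iff their intersection has odd dimension. So $E$ and $W$ belong to the same family, and they meet. The only point of $E$ outside the three vertices is $Q_1+Q_2+Q_3$. It has $\kappa=1$, so it is not in $W$, a contradiction.

Now we count the $5\cdot28=140$ incidences between blocks and points with $\kappa=1$. Only TI point blocks are totally singular, and their number $z$ satisfies $z\le35-3b-2t$. Every other block has at least two nonsingular points. The six $B_\ell$ with $\ell\ne\ell_0$, the vertices of $\Gamma$ and the reserved blocks of attached points have a nonsingular point in their radical, so they have four. For a transversal point $Q$, the three TI blocks cover all singular points of $Q^\perp/Q$, so each reserved block has six nonsingular points. Therefore
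\[
140\ge2(45-z)+2(6+2n+v)+8o .
\]
Substituting $o=p-n$, the bound on $z$, $t\ge16-c-p$ and $p\ge9$ gives
\[
2n-v\ge2p+3b-2c-22\ge3b-2c-4 .
\]
The right side is at least $6$ if $b=6$, and equals $17-2c\ge3$ if $b=7$. So $\Gamma$ has a component with at least two edges. Its point $\delta$ is not focal, whence $c\le6$ and $2n-v\ge5$.

A triangle-free component on $2$, $3$ or $4$ vertices contributes at most $0$, $1$ or $4$ to $2n-v$, respectively. As $v\le6$, the graph $\Gamma$ is connected and $v\ge5$. By \eqref{eq:miss}, $b=7$ and $p=9$. Then $t\ge7-c$, so all point blocks through non-focal points of $W$ are non-TI. No transversal point can then have $\delta\in\ell(Q)$, contradicting Lemma~\ref{lem:gamma}(c).
\end{proof}

\section{The bound $|\X_H|\ge48$}\label{sec:flat}

It remains to exclude the situation of Lemma~\ref{lem:forms}(b), which we assume until Proposition~\ref{prop:flat}. The form on $\bar F=F/r$ is nondegenerate. As in \cite{Kur26}, the five blocks in $F$ are \emph{inner}, the other $40$ are \emph{outer}, and the line in which an outer block meets $F$ is its \emph{trace}. Given a set $\A^\circ\subseteq\A'\setminus\{r\}$, the \emph{weight} of a point of $\bar F$ is the number of its preimages in $\A^\circ$.

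\begin{lemma}\label{lem:S0}
There are a spread $S_0$ of $\bar F$ consisting of TI lines and a set $\A^\circ$ of at least $15$ focal points other than $r$, each lying on an inner block which is the preimage of a line of $S_0$. Moreover, one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item The inner blocks are the preimages of the lines of $S_0$, and $\A^\circ=\A'\setminus\{r\}$.
\item Some point $x_0$ of $\bar F$ has weight $0$, and all points of $x_0^\perp$ have weight at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A focal point $Q\ne r$ lies on exactly one inner block, and it lies in the radical of that block. If the block contains $r$, it is therefore TI. An inner block avoiding $r$ is non-TI and has at most one focal point.

Let $F$ be a $\beta$-flat, and define $S_0$ and $\A^\circ$ by (I). At least three lines of $S_0$ are TI. Suppose that not all are. Then $\A^\circ$ contains at least $15$ of the $18$ points over the quadric of Lemma~\ref{lem:spread}(a). For $Q\in\A^\circ$, the four lines through $Q$ in $Q^\perp$ outside the inner block are traces. Two lie over a tangent and two over a transversal. This gives at least $30$ traces over tangents. Of the $12$ lines avoiding $r$ over the transversals, at least $11$ meet $\A^\circ$ and are traces as well. But there are only $40$ traces.

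Now suppose that $F$ is not a $\beta$-flat, and let $j\le4$ inner blocks pass through $r$. Each of them meets every inner block avoiding $r$ in a non-focal point, so it has at most five focal points. If $j\le2$, then $|\A'|\le13$. If $j=3$, the two blocks avoiding $r$ share only one point, so $|\A'|\le5+4+4+2=15$. Hence $j=4$.

The images $M_1,\dots,M_4$ of these four blocks extend by a line $M_5$ to a spread $S_0$, and at least three of the four are TI. The image of the fifth block $B_5$ is a plane $x_0^\perp$. It meets each of $M_1,\dots,M_4$ in a single point, so it contains $M_5$. If $M_4$, say, were non-TI, then $x_0\in M_5^\perp=M_4$. The radical of $B_5$ would then lie on two inner blocks, giving $|\A'|\le15$. So all lines of $S_0$ are TI by Lemma~\ref{lem:spread}(a), $x_0\in M_5$, and (II) holds for $\A^\circ=\A'\setminus B_5$.
\end{proof}

\subsection{Functions on the Petersen graph}
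Let $\Pi$ be the graph whose vertices are the ten TI lines of $\bar F$ outside $S_0$, and whose edges are the $15$ points of $\bar F$, each joining the two vertices through it. The TI lines can be labelled by the $2$-subsets of a $6$-set so that two lines meet iff their labels are disjoint, and $S_0$ consists of the labels containing a fixed element (see \cite{PT09}). Thus $\Pi$ is the Petersen graph.

Choose coordinates $H=\F_2\oplus\bar F\oplus\F_2$ with $F=\{(0,x,z)\}$ and $r=(0,0,1)$. An outer block lies \emph{over} a vertex $L$ if its trace maps onto $L$. Its points outside $F$ are then $(1,x,h(x))$, where $x$ runs through a coset of $L$ and $h$ is affine. Two blocks over $L$ have different cosets, since otherwise they would lie in a solid. So the blocks over $L$ define a partial function $h_L:\bar F\to\F_2$. Write $\partial_Ph(x)=h(x+P)+h(x)$.

\begin{lemma}\label{lem:h}
Let $P$ be an edge with ends $L,L'$.
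\begin{enumerate}
\item $h_L$ and $h_{L'}$ cannot agree at both $x$ and $x+P$.
\item For $Q=(0,P,z)\in\A^\circ$ there is a coset $X_Q$ of $P^\perp$ on which $h_L$ and $h_{L'}$ are defined and $h_L+h_{L'}=1$. Both $\partial_Ph_L$ and $\partial_Ph_{L'}$ equal $z$ on $X_Q$, and they equal $z+1$ wherever else they are defined.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise two blocks share a line.

(b) Since $r\in G(Q)$, the set $G(Q)\setminus F$ has the form $\{1\}\times X_Q\times\F_2$. It is partitioned by the four outer blocks through $Q$, of which two lie over $L$ and two over $L'$. No other block over $L$ or $L'$ contains $Q$.
\end{proof}

Let $\Sigma$ be the spanning subgraph of $\Pi$ formed by the edges of positive weight. Let $U_L$ be the union of the sets $X_Q$ for all $Q\in\A^\circ$ with image on $L$. If $L$ is on an edge of weight $2$, then $U_L=\bar F$. If $L$ has degree at least $2$ in $\Sigma$, then $|U_L|\ge12$.

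\begin{lemma}\label{lem:comp}
Let $C$ be a component of $\Sigma$ which is neither a single vertex nor a star. There are a compatible quadratic form $f_C$ on $\bar F$ and constants $\varepsilon_L$ such that $h_L=f_C+\varepsilon_L$ on $U_L$ for all $L\in C$. If $L,L'\in C$ are adjacent in $\Pi$, then $\varepsilon_L\ne\varepsilon_{L'}$.
\end{lemma}
\begin{proof}
Let $P$ be an edge of $C$ whose ends $L,L'$ both have degree at least $2$, and let $Q\in\A^\circ$ lie over $P$. By Lemma~\ref{lem:h}, $h_L+h_{L'}=1$ on $U_L\cap U_{L'}$. Let $\kappa$ be compatible. Applying Lemma~\ref{lem:h}(b) to two edges at $L$ shows that $h_L+\kappa$ has the same linear part on all cosets of $L$ in $U_L$. The same holds for $L'$, and the two linear parts agree at $P$. After adding a linear form to $\kappa$, both vanish.

Each of $X_Q$ and its complement is a union of two cosets of $L$, and also of two cosets of $L'$, and each of the former meets each of the latter. Both $U_L$ and $U_{L'}$ meet both halves. So on $U_L$ we have $h_L+\kappa=g$, and on $U_{L'}$ we have $h_{L'}+\kappa=g+1$, where $g$ is constant on each half. Such a function $g$ is affine.

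An affine function is determined by its values on $12$ points, and the vertices of degree at least $2$ form a connected subgraph of $C$. Hence one form $f_C$ serves for all of them. Lemma~\ref{lem:h}(b) extends this to the leaves. Finally, if $L,L'\in C$ are adjacent in $\Pi$, then $U_L$ and $U_{L'}$ contain a common set $X_Q$ or cosets of two different hyperplanes. So they meet, and Lemma~\ref{lem:h}(a) gives $\varepsilon_L\ne\varepsilon_{L'}$.
\end{proof}

\subsection{The contradiction}

\begin{proposition}\label{prop:flat}
The situation of Lemma~\ref{lem:forms}(b) does not occur.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:comp}, the vertex set of each component of $\Sigma$ induces a bipartite subgraph of $\Pi$. The induced cycles of $\Pi$ have length $5$ or $6$. Deleting a hexagon leaves a claw $K_{1,3}$, each of whose leaves is adjacent to two opposite vertices of the hexagon. So each component induces a tree or a hexagon. The total weight is at least $15$, so $\Sigma$ has at least eight edges.

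\emph{Case 1: all components induce trees.} Then there are two components $C,C'$, with eight edges in total, and seven edges of $\Pi$ run between them. An induced tree on $k$ vertices has $k+2$ outgoing edges, so both have five vertices and Lemma~\ref{lem:comp} applies. At most one edge has weight $1$. Hence $U_L=\bar F$ for all $L$, except possibly for one leaf $L^*$ whose edge $P^*$ has weight $1$.

Write $f_C+f_{C'}=\gen{w,\cdot}$. Each vertex is on an even number of edges $P$ with $\gen{w,P}=1$, so the cut contains an even number of such edges. Hence an odd number of the seven cut edges satisfy $\gen{w,P}=0$. For such an edge, with ends $L,L'$, Lemma~\ref{lem:h}(a) gives
\[
\gen{w,x}+\varepsilon_L+\varepsilon_{L'}=1\qquad\text{for all }x\in U_L\cap U_{L'} .
\]
If $w=0$, then $\varepsilon$ is a proper $2$-colouring of $\Pi$, which is impossible. If $w\ne0$, every such edge contains $L^*$, and $w=P^*$. But then these edges are exactly the two cut edges at $L^*$, and their number is even.

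\emph{Case 2: a component $C$ induces a hexagon.} Let the claw have centre $L_0$, leaves $L_i$ and edges $P_i$, for $i=1,2,3$. Let $u_i$ and $u_i'=u_i+P_i$ be the edges from $L_i$ to the opposite hexagon vertices $N_i$ and $N_i'$. These six edges have weight $0$. So the \emph{deficit}, the sum of $2-\text{weight}$ over the nine edges of the hexagon and the claw, is at most $3$.

Assume (I). Every point of $F\setminus\{r\}$ lies on four traces, and also on four lines which avoid $r$ and map onto vertices of $\Pi$. Suppose that some trace has a non-TI image $m$. Then each point of $m$, viewed as an edge, has an end with fewer than four blocks over it. That end is on no edge of weight $2$. The three ends so obtained are distinct, and the bound on the deficit forces them into the claw. Hence $m$ is a transversal of $L_1,L_2,L_3$.

However, all three transversals are TI. One is $L_0$. The TI lines joining $u_1$ to $L_2$ and to $L_3$ are not vertices, since $\Pi$ has no $4$-cycle. So both equal the line of $S_0$ through $u_1$, which is thus a transversal. The same holds for $u_1'$.

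It follows that all $40$ outer blocks lie over vertices, and every $h_L$ is defined everywhere. If $Q\in\A^\circ$, then by Lemma~\ref{lem:h}(b) the four outer blocks through $Q+r$ lie over the complement of $X_Q$. Together with the inner block through $Q+r$ they lie in a $5$-subspace, so $Q+r$ is focal. Thus all weights are even, and at most one of the nine edges has weight $0$. Say $P_2$ and $P_3$ have weight $2$.

Every point $(1,x,0)$ is on five blocks, so exactly five of the ten values $h_L(x)$ are $0$. The hexagon contributes three of them, and $h_{L_2}=h_{L_3}=h_{L_0}+1$. Therefore $h_{L_1}=h_{L_0}$, contradicting Lemma~\ref{lem:h}(a).

Assume (II). The edge $x_0$ has weight $0$, and the four adjacent edges have weight at most $1$. By the bound on the deficit, $x_0$ is not one of the nine edges. Say $x_0=u_1$. Then $P_1$ and the two hexagon edges at $N_1$ have weight $1$, and the other six edges have weight $2$.

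Put $g=h_{L_0}+f_C+1$, so that $h_{L_i}=f_C+g$ on $U_{L_i}$. We claim that $\partial_{u_i}g=\partial_{u_i'}g=1$ on every coset of $L_i$ contained in $U_{L_i}\cap U_{N_i}\cap U_{N_i'}$. Indeed, $g$ is affine on this coset. If $\partial_{u_i}g=0$, then Lemma~\ref{lem:h}(a) for $u_i$ forces $g=\varepsilon_{N_i}+1=\varepsilon_{N_i'}$ on it, which violates Lemma~\ref{lem:h}(a) for $u_i'$. The case of $u_i'$ is symmetric.

For $i=2,3$ the claim applies to all cosets. As $L_2+L_3=\bar F$, the function $g$ is affine with linear part $\gen{P_1,\cdot}$. Thus $\partial_{u_1}g=0$. On the other hand, $U_{N_1'}=\bar F$, and the complement of $U_{N_1}$ is one coset of $N_1$. This coset meets $U_{L_1}$, a coset of $P_1^\perp$, in a single pair $\{x,x+u_1\}$. So the claim applies to one of the two cosets of $L_1$ in $U_{L_1}$ and gives $\partial_{u_1}g=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:48}
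A hyperplane section has at most $15$ $\beta$-flats, that is, $|\X_H|\ge48$. This bound is attained.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:polar} and Proposition~\ref{prop:flat}. For equality see \cite[App.~B]{Kur26} or Appendix~\ref{app}.
\end{proof}

\begin{corollary}
In a binary $q$-analog of the Fano plane, every hyperplane contains at least $48$ non-$\alpha$-points, and at most $127\cdot15/3=635$ of the $2667$ five-subspaces are $\beta$-flats.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:K} and the fact that a $5$-subspace lies in three hyperplanes.
\end{proof}

\section{The bound $|\A|\le15$}\label{sec:alpha}

Let $\D$ be a binary $q$-analog of the Fano plane. Relation \eqref{eq:compat} now reads $J_PQ+J_QP\in\gen{P,Q}$. For an endomorphism $X$ of $\F_2^n$, let $\sigma(X)$ be the coefficient of $T^{n-2}$ in its characteristic polynomial. Then $\sigma$ is a quadratic form with polar form $\theta(X,Y)=\tr(XY)+\tr X\tr Y$, and so
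\begin{equation}\label{eq:sigma}
\sigma(X_1+\dots+X_k)=\sum_{i<j}\sigma(X_i+X_j)+k\sum_i\sigma(X_i).
\end{equation}
Put $m=T^2+T+1$. An endomorphism with characteristic polynomial $m^2$ or $(T+1)m^3$ has trace $0$ and $\sigma=1$.

\begin{lemma}\label{lem:charpoly}
Let $B$ be the block through two $\alpha$-points $P\ne Q$. On $V/B$, each of $J_P$, $J_Q$ and $D=J_P+J_Q$ has characteristic polynomial $m^2$.
\end{lemma}
\begin{proof}
We have $m(J_P)=m(J_Q)=0$. The map $D$ has trace $0$ and no eigenvector, so its characteristic polynomial is $m^2$ or $T^4+T+1$. With $C=J_PJ_Q+J_QJ_P$ we have $D^2=D+C$ and $[J_P,D]=[J_P,C]=C$. So $D^2$ commutes with $J_P$. If $D=D^4+1$, then $D$ commutes with $J_P$ as well, so $C=0$ and $D^2=D$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:sidon}
If $\A$ spans $V$, then no three or four distinct $\alpha$-points have sum $0$.
\end{proposition}
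\begin{proof}
Suppose that $P_1+\dots+P_k=0$ with $k\in\{3,4\}$. Let $J_i$ be operators for these points and $K=\sum_iJ_i$. Let $W$ be the block containing the points if $k=3$, and the plane they span if $k=4$. For every $R\in\A$ we have $KR\equiv J_R\sum_iP_i=0$ modulo $W+\gen R$. The plane $W$ is $K$-invariant, and since $\A$ spans $V$, the map $\bar K$ induced on $V/W$ is diagonalizable. If $\rho$ is its rank, then $\tr\bar K\equiv\rho$ and $\sigma(\bar K)\equiv\binom\rho2$ modulo $2$. Hence $\bar K$ is scalar as soon as $\tr\bar K=\sigma(\bar K)=0$.

\emph{Case 1: $W$ is a block.} We work on $V/W$. By Lemma~\ref{lem:charpoly} and \eqref{eq:sigma}, $\tr\bar K=0$ and $\sigma(\bar K)=\binom k2+k^2=0$, so $\bar K$ is scalar. For $k=3$ this makes $J_1+J_2$ a root of $m$, contradicting Lemma~\ref{lem:pair}(b). For $k=4$ it gives $\theta(J_1,\bar K)=0$, although $\theta(J_1,J_1)=0$ and $\theta(J_1,J_j)=1$ for $j=2,3,4$.

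\emph{Case 2: $W$ is not a block.} Then $k=4$. Let $B_{ij}$ be the block through $P_i,P_j$. We first arrange that
\begin{equation}\label{eq:norm}
J_iP_i=P_i\quad\text{and}\quad J_iP_j=J_jP_i\qquad\text{for all }i,j.
\end{equation}
The first condition is obtained by adding maps $V\to P_i$. Write $J_iP_j+J_jP_i=a_{ij}P_i+a_{ji}P_j$, with $a_{ii}=0$. Summing over $i<j$ gives $\sum_i(\sum_ja_{ij})P_i=0$, so the four row sums have a common value $a$. Put $(\epsilon_1,\dots,\epsilon_4)=(a,0,0,0)$. There are linear forms $\psi_i$ with $\psi_i(P_j)=a_{ij}+\epsilon_j$, and the operators $J_i+\epsilon_i+\psi_i(\cdot)P_i$ satisfy \eqref{eq:norm}.

Now $K$ vanishes on $W$, and each $J_i$ has characteristic polynomial $(T+1)m^3$. So $\tr\bar K=\tr K=0$ and $\sigma(\bar K)=\sigma(K)$. Write $m(J_i)=\varphi_i(\cdot)P_i$, where $\varphi_i$ is a linear form with $\varphi_i(P_i)=1$, and put $g_{ij}=\varphi_i(P_j)+\varphi_j(P_i)$. With $v=J_iP_j$, the map $J_i+J_j$ acts on $B_{ij}=\gen{P_i,P_j,v}$ by
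\[
P_i\mapsto P_i+v,\qquad P_j\mapsto P_j+v,\qquad v\mapsto(1+\varphi_i(P_j))P_i+(1+\varphi_j(P_i))P_j .
\]
By Lemma~\ref{lem:charpoly}, its characteristic polynomial on $V$ is $(T+1)(T^2+T+g_{ij})m^2$. Hence $\sigma(J_i+J_j)=g_{ij}$, and \eqref{eq:sigma} gives
\[
\sigma(K)=\sum_{i<j}g_{ij}=\sum_i\varphi_i\Big(\sum_{j\ne i}P_j\Big)=\sum_i\varphi_i(P_i)=0 .
\]
So $\bar K$ is a scalar $\lambda$.

We now give up \eqref{eq:norm} and choose the operators again. As $K+\lambda$ maps $V$ into $W$, it is a sum of maps $V\to P_i$, so we can achieve $K=0$. Replacing each $J_i$ by $J_i+\tr J_i$ preserves this and makes all traces $0$. Thus each $J_i$ again has characteristic polynomial $(T+1)m^3$.

The map $D=J_1+J_2=J_3+J_4$ leaves $B_{12}$ and $B_{34}$ invariant, and these blocks meet in the point $s=P_1+P_2$. So $B_{12}/s$ embeds into $V/B_{34}$, and $D$ has characteristic polynomial $m$ on $B_{12}/s$ and $m^2$ on $V/B_{12}$. Since $\tr D=0$, its characteristic polynomial on $V$ is $(T+1)m^3$. Hence $\theta(J_1,J_2)=1$, and likewise $\theta(J_1,J_3)=\theta(J_1,J_4)=1$. This gives $\theta(J_1,K)=1$, although $K=0$.
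\end{proof}

\begin{theorem}\label{thm:15}
A binary $q$-analog of the Fano plane has at most $15$ $\alpha$-points, and hence at least $112$ non-$\alpha$-points. If the $\alpha$-points span $V$, there are at most $11$ of them.
\end{theorem}
\begin{proof}
If $\A$ lies in a hyperplane, apply Lemma~\ref{lem:K} and Theorem~\ref{thm:48}. Otherwise, by Proposition~\ref{prop:sidon}, the $n=|\A|$ points are the columns of a parity check matrix of a binary linear $[n,n-7,\ge5]$ code. The sphere packing bound $1+n+\binom n2\le2^7$ already gives $n\le15$. There is no binary linear $[12,5,5]$ code \cite{BV93}, so in fact $n\le11$.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

Theorem~\ref{thm:48} determines the maximum number of $\beta$-flats of a hyperplane section. We do not claim that Theorems~\ref{thm:general} and~\ref{thm:15} are sharp, and our results do not decide whether a $q$-analog of the Fano plane exists.

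\begin{problem}
Can a binary $q$-analog of the Fano plane have any $\alpha$-point? A first step would be to prove $|\A|\le11$ when $\A$ lies in a hyperplane.
\end{problem}

\begin{problem}
Is $|\A|\le q^3+q^2+q+1$ for every $q$, as it is for $q=2$?
\end{problem}

\appendix
\section{A hyperplane section with fifteen $\beta$-flats}\label{app}

The first such section was given, and checked by computer, in \cite{Kur26}. The coordinates of Section~\ref{sec:flat} yield one that can be checked by hand. Fix $S_0$, a compatible form $\kappa$ on $\bar F$ and a point $y\in\bar F$. In $\Pi$, the seven edges in $y^\perp$ form a tree $C$ on six vertices and two isolated edges. The other eight edges join $C$ to the remaining four vertices. Let $\varepsilon$ be a proper $2$-colouring of these three components; each has equally many vertices of both colours. Put
\[
h_L=\kappa+\varepsilon_L\quad(L\in C),\qquad h_L=\kappa+\gen{y,\cdot}+\varepsilon_L\quad(L\notin C).
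\]
Each $h_L$ is affine on the four cosets of $L$, with four different linear parts. So we obtain $40$ planes with distinct traces, four through each point of $F\setminus\{r\}$. Add the five preimages of the lines of $S_0$.

For an edge $P$ with ends $L,L'$ we have $h_L+h_{L'}=1$ if $P\in y^\perp$, and $\partial_P(h_L+h_{L'})=1$ otherwise. Hence no line is covered twice. For every $x$, exactly five of the values $h_L(x)$ are $0$. So every point lies on five planes, and we have a hyperplane section.

The point $r$ is focal. For a point $Q=(0,P,z)$ with $0\ne P\in y^\perp$, the four outer blocks through $Q$ lie over the coset $\{x:\partial_Ph_L(x)=z\}$ of $P^\perp$. So all five blocks through $Q$ lie in a $5$-subspace. This gives $14$ more focal points.

\begin{thebibliography}{9}
\bibitem{A22} \emph{At most twenty-two alpha-points in a binary $q$-Fano plane}, preprint, arXiv:2612.20612.
\bibitem{BV93} A.~E. Brouwer and T. Verhoeff, \emph{An updated table of minimum-distance bounds for binary linear codes}, IEEE Trans. Inform. Theory 39 (1993), 662--677.
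\bibitem{HS16} O. Heden and P.~A. Sissokho, \emph{On the existence of a $(2,3)$-spread in $V(7,2)$}, Ars Combin. 124 (2016), 161--164.
\bibitem{Kie22} M. Kiermaier, \emph{On $\alpha$-points of $q$-analogs of the Fano plane}, Des. Codes Cryptogr. 90 (2022); arXiv:2105.00365.
\bibitem{KKW18} M. Kiermaier, S. Kurz and A. Wassermann, \emph{The order of the automorphism group of a binary $q$-analog of the Fano plane is at most two}, Des. Codes Cryptogr. 86 (2018), 239--250.
\bibitem{Kur26} S. Kurz, \emph{Alpha-points of a putative binary $q$-analog of the Fano plane}, preprint, arXiv:2611.30333.
\bibitem{PSP} \emph{Partial symplectic polarities}, preprint, arXiv:2612.50408.
\bibitem{PT09} S.~E. Payne and J.~A. Thas, \emph{Finite Generalized Quadrangles}, 2nd ed., European Mathematical Society, Z\"urich, 2009.
\bibitem{Tho96} S. Thomas, \emph{Designs and partial geometries over finite fields}, Geom. Dedicata 63 (1996), 247--253.
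\end{thebibliography}
\end{document}
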